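\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\set}[1]{\left\{{#1}\right\}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\duality}[1]{\left<{#1}\right>}
\newcommand{\lipfree}[1]{\mathcal{F}({#1})}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\Sig}{\boldsymbol{\Sigma}^1_2}
\newcommand{\Pii}{\boldsymbol{\Pi}^1_2}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
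\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Preduals of $\lipfree{M}$ and the complexity of duality]{Natural preduals of Lipschitz-free spaces and the complexity of duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which bounded complete separable metric spaces $M$ are weak$^*$-closed in $\mathcal F(M)$ for some isometric predual of the Lipschitz-free space $\mathcal F(M)$. They are the purely $1$-unrectifiable spaces that carry a compact Hausdorff topology for which the metric is lower semicontinuous. This extends the known characterisation of duality from compact sets to weak$^*$-compact ones. We then show that no logically simpler criterion exists, either for these preduals or for arbitrary ones: the class of countable metric spaces with nonzero distances $1$ and $2$ whose free space is isometric to a dual is $\Sig$-complete. The hardness is witnessed by free spaces that are isomorphic to $\ell_1$ and $1$-complemented in their biduals.
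\end{abstract}

\maketitle

\section{Introduction}

The Lipschitz-free space $\lipfree{M}$ turns Lipschitz maps on a metric space $M$ into linear operators \cite{GK,Weaver}, and much of the work on it consists in translating its Banach space properties back into the geometry of $M$. For the extreme points of the unit ball this has been achieved. After many partial results, including those obtained through supports by Aliaga, Perneck\'a, Petitjean and Proch\'azka \cite{APPP}, it was proved in \cite{APS} that they are all molecules. An older question, which goes back to de Leeuw \cite{deLeeuw}, has had no such answer: for which $M$ is $\lipfree{M}$ a dual space? Here and below, duality is understood isometrically.

For proper $M$ the answer is known. Following work of Weaver \cite{Weaver}, Kalton \cite{Kalton} and Dalet \cite{Dalet}, it was shown by Aliaga, Gartland, Petitjean and Proch\'azka \cite{AGPP} that $\lipfree{M}$ is then a dual exactly when $M$ is purely $1$-unrectifiable. Much less is known without properness. Kalton \cite[Theorem 6.2]{Kalton} obtained a predual whenever $M$ is bounded and separable and has a compact topology with enough continuous locally flat functions. This hypothesis was verified for snowflakes of weak$^*$-compact sets and in the uniformly discrete case, see \cite[Section 6]{Kalton} and \cite[Section 3]{GPPR}. Garc\'ia-Lirola, Petitjean, Proch\'azka and Rueda Zoca \cite{GPPR} called a predual \emph{natural} if it makes $M$ weak$^*$-closed, and noted that the general constructions known for bounded $M$ all give natural preduals. They also found preduals that are not natural, and a countable $M$ whose free space has no predual at all. More recently, Abrahamsen, Lima and Ostrak \cite{ALO} settled the problem for complete separable ultrametric spaces. There, duality is equivalent to spherical completeness of $M$, and also to $\lipfree{M}$ being $1$-complemented in its bidual.

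In this paper we first characterise the existence of a natural predual for every bounded complete separable $M$. There is one if and only if $M$ is purely $1$-unrectifiable and isometric to a weak$^*$-compact set. Thus the hypothesis on locally flat functions in Kalton's theorem can be replaced by geometric conditions that are also necessary. The construction applies to some unbounded and nonseparable spaces as well, and it contains the sufficiency part of the theorem for proper spaces. Its key step adapts a limiting argument of Bate \cite{Bate} and of \cite{AGPP} to a topology weaker than the metric one.

This criterion asks for the existence of a topology, and one may hope for a more intrinsic condition, like spherical completeness, that would also account for the remaining preduals. Our second result rules this out. Already for the metric spaces given by countable graphs, the class for which $\lipfree{M}$ is a dual is $\Sig$-complete. The same holds for natural preduals, so the existential quantifier in our criterion cannot be removed. The main difficulty is that an arbitrary predual may send a sequence of points to an average of several possible limits, and so avoid the choices that a topology has to make. We design graphs in which every such average leads to a contradiction. Their free spaces are all $1$-complemented in their biduals, so the obstruction differs from the one in the ultrametric case.

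The use of $\Sig$-completeness to exclude simple characterisations follows Todor\v{c}evi\'c and Vidny\'anszky \cite{TV}, who applied it to Borel graphs. Descriptive set theory has been applied to free spaces in \cite{Smith,DST}. In particular, Smith \cite{Smith} obtained countable complete metric spaces whose free spaces are not even isomorphic to a dual. We do not address the isomorphic form of the duality problem.

\subsection{Notation}

Banach spaces are real, $B_X$ is the closed unit ball of $X$, and $\NN=\set{0,1,\ldots}$. The letter $M$ stands for a complete metric space with metric $d$ and base point $0$. Balls and bounded sets always refer to the metric. We write $\Lip_0(M)=\lipfree{M}^*$ for the space of Lipschitz functions vanishing at $0$, normed by the Lipschitz constant $\norm{\cdot}_L$, and $\delta\colon M\to\lipfree{M}$ for the canonical isometry.

A \emph{predual} of $\lipfree{M}$ is a closed subspace $X\subset\Lip_0(M)$ such that the restriction map $\lipfree{M}\to X^*$ is a surjective isometry. Once $X$ is fixed, the weak$^*$ topology of $\lipfree{M}$ is $\sigma(\lipfree{M},X)$. For bounded $M$, the predual is \emph{natural} if $\delta(M)$ is weak$^*$-closed.

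A function $f$ is \emph{uniformly locally flat} if for each $\varepsilon>0$ there is $r>0$ such that $\abs{f(x)-f(y)}\leq\varepsilon d(x,y)$ whenever $d(x,y)\leq r$. The space $M$ is \emph{purely $1$-unrectifiable} if $\mathcal H^1(\gamma(E))=0$ for every Lipschitz map $\gamma$ from a set $E\subset\RR$ into $M$. By \cite[Theorem C]{AGPP}, this is equivalent to the Radon--Nikod\'ym property of $\lipfree{M}$, and also to its Schur property.

We fix a free ultrafilter $\UU$ on $\NN$. Our reference for descriptive set theory is \cite{Kechris}. A subset of a Polish space is $\Sig$ if it is a projection of a coanalytic set, and $\Pii$ if its complement is $\Sig$. A $\Sig$ set is \emph{complete} if every $\Sig$ subset of $\NN^\NN$ is a continuous preimage of it. A complete $\Sig$ set is not $\Pii$.

\section{The characterisation of natural preduals}

This section is devoted to the following theorem.

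\begin{theorem}\label{tm:natural}
For a bounded complete separable pointed metric space $M$, the following are equivalent:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\lipfree{M}$ has a natural predual,
\item $M$ is purely $1$-unrectifiable and isometric to a weak$^*$-compact subset of a dual Banach space,
\item $M$ is purely $1$-unrectifiable and has a compact Hausdorff topology $\tau$ such that $d$ is lower semicontinuous on $(M,\tau)\times(M,\tau)$.
\end{enumerate}
For every $\tau$ as in \textup{(iii)}, the $\tau$-continuous uniformly locally flat functions in $\Lip_0(M)$ form a predual whose weak$^*$ topology induces $\tau$ on $M$.
\end{theorem}

We will prove the implication (iii)$\Rightarrow$(i) in a wider setting, which includes proper spaces.

\begin{definition}
A Hausdorff topology $\tau$ on $M$ is \emph{admissible} if $d$ is lower semicontinuous for $\tau\times\tau$, closed balls are $\tau$-compact, and every point has a bounded $\tau$-neighbourhood. It is \emph{fragmented} if every nonempty $\tau$-compact set has nonempty relatively $\tau$-open subsets of arbitrarily small diameter.
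\end{definition}

An admissible topology is locally compact, and its compact sets are bounded. For bounded $M$, the admissible topologies are those in Theorem \ref{tm:natural}(iii). The next facts are classical (see \cite{Namioka,JNR}), and we recall their short proofs.

\begin{lemma}\label{lm:fragmented}
Let $\tau$ be an admissible topology on $M$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item If $(M,d)$ is separable, then $\tau$ is fragmented.
\item If $\tau$ is fragmented, then every finite positive Radon measure $\nu$ on $(M,\tau)$ is concentrated on a $\tau$-Borel set that is $d$-separable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Cover the given compact set by countably many closed balls of radius $\varepsilon$. They are $\tau$-closed, so Baire's theorem applies.

(b) Given $k\geq1$, take a maximal disjoint family of $\tau$-compact sets of positive measure and diameter at most $1/k$. It is countable; let $A_k$ be its union. Suppose that $\nu(M\setminus A_k)>0$. Then $M\setminus A_k$ contains a nonempty compact set $L$ which is the support of $\nu\res_L$. A nonempty relatively open subset of $L$ of diameter at most $1/k$ has positive measure, so it contains a compact set of positive measure. This contradicts maximality. Hence $\bigcap_kA_k$ has full measure, and it is $d$-separable.
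\end{proof}

\begin{lemma}\label{lm:no_tree}
Let $D$ be a nonempty bounded subset of a separable dual space, with $\norm{x-y}\geq1$ for all distinct $x,y\in D$. Then some $x\in D$ lies outside the weak$^*$ closure of $D\setminus\set{x}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:fragmented}(a), the weak$^*$ closure of $D$ has a nonempty relatively open subset of diameter less than $1$. This subset meets $D$ in exactly one point.
\end{proof}

Locally flat functions will be obtained by repeatedly halving the short distances. The following lemma shows that, in the absence of rectifiable pieces, this hardly changes the long ones.

\begin{lemma}\label{lm:chains}
Let $K$ be a compact Hausdorff space and $\rho$ a bounded lower semicontinuous metric on $K$ such that $(K,\rho)$ is purely $1$-unrectifiable. For $r>0$ put
$$
c_r(x,y)=\begin{cases}\frac12\rho(x,y)&\text{if }\rho(x,y)\leq r,\\ \rho(x,y)&\text{otherwise,}\end{cases}
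\qquad
\rho_r(x,y)=\inf\sum_{i=1}^nc_r(x_{i-1},x_i),
$$
where the infimum is over all finite chains $x=x_0,\ldots,x_n=y$ in $K$. Then:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\rho_r$ is a metric, $\frac12\rho\leq\rho_r\leq\rho$, and $\rho_r(x,y)=\frac12\rho(x,y)$ if $\rho(x,y)\leq r$,
\item $\rho_r$ is lower semicontinuous,
\item $\rho_r$ increases pointwise to $\rho$ as $r$ decreases to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the triangle inequality for $\rho$. We call $\sum_ic_r(x_{i-1},x_i)$ the cost of the chain and $\rho(x_{i-1},x_i)$ the length of its $i$-th step.

(b) The function $c_r$ is lower semicontinuous, being a nondecreasing left-continuous function of $\rho$. Only chains of cost at most $\Delta=\diam(K,\rho)$ matter in the infimum. If two consecutive steps have total length at most $r$, then deleting the point between them does not increase the cost. So we may assume that any two consecutive steps cost more than $r/2$ together, which gives $n\leq4\Delta/r+1$. After repeating points, all chains have the same number $N$ of steps. Thus $\rho_r$ is the minimum of a lower semicontinuous function over the compact parameter space $K^{N-1}$, and is itself lower semicontinuous.

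(c) Monotonicity is clear. Fix $p\neq q$, and let $s=\sup_r\rho_r(p,q)$ and $L=2(s+1)$. We must show that $\rho(p,q)\leq s$. Let $\lambda$ denote Lebesgue measure.

For $n\geq1$, choose a chain $p=x_0,\ldots,x_k=q$ with distinct consecutive points and $c_{1/n}$-cost at most $s+1/n$. Let $t_i$ be the total length of its first $i$ steps, so that $0=t_0<\dots<t_k\leq L$. Define $\gamma_n\colon[0,L]\to K$ to be $x_i$ on $[t_i,t_{i+1})$ and $q$ on $[t_k,L]$. Let $E_n$ be the compact set obtained by removing from $[0,L]$ those intervals $(t_i,t_{i+1})$ that are longer than $1/n$. Then $0,L\in E_n$ and
$$
\lambda([0,L]\setminus E_n)\leq s+\tfrac1n,\qquad
\rho(\gamma_n(t),\gamma_n(t'))\leq\abs{t-t'}+\tfrac1n\quad(t,t'\in E_n).
$$
Passing to a subsequence, we may assume that $E_n$ converges to a compact set $E$ in the Hausdorff distance. Every open set containing $E$ contains $E_n$ for large $n$, so $\lambda([0,L]\setminus E)\leq s$.

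For $t\in E$ pick $t^n\in E_n$ with $t^n\to t$, taking $t^n=t$ if $t\in\set{0,L}$. Let $\gamma(t)=\lim_{\UU}\gamma_n(t^n)$, the limit being taken in the compact topology of $K$. By lower semicontinuity, $\gamma\colon E\to(K,\rho)$ is $1$-Lipschitz, and $\gamma(0)=p$, $\gamma(L)=q$. Hence $g(t)=\rho(p,\gamma(t))$ is $1$-Lipschitz on $E$, and $\lambda(g(E))\leq\mathcal H^1(\gamma(E))=0$. Extend $g$ affinely to each component of $[0,L]\setminus E$. The extension is $1$-Lipschitz and its range contains $[0,\rho(p,q)]$. Therefore
\[
\rho(p,q)\leq\lambda\big(g([0,L]\setminus E)\big)\leq s.\qedhere
\]
\end{proof}

For a metric $\rho$ on a topological space $K$, let $\mathcal L(\rho)$ be the set of continuous real functions on $K$ that are $1$-Lipschitz for $\rho$. We need the following extension theorem, and only for finite $F$.

\begin{theorem}[Matou\v{s}kov\'a \cite{Matouskova}]\label{tm:matouskova}
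Let $\rho$ be a lower semicontinuous metric on a compact Hausdorff space $K$, and let $F\subset K$ be closed. Every continuous function on $F$ that is $1$-Lipschitz for $\rho$ extends to an element of $\mathcal L(\rho)$.
\end{theorem}

\begin{proposition}\label{pr:flat}
Let $K$ and $\rho$ be as in Lemma \ref{lm:chains}. For every $f\in\mathcal L(\rho)$ and $\varepsilon>0$ there is $g\in\mathcal L(\rho)$, uniformly locally flat with respect to $\rho$, such that $\norm{f-g}_\infty\leq\varepsilon$.
\end{proposition}

\begin{proof}
We first claim that $f$ is in the uniform closure of $\bigcup_{r>0}\mathcal L(\rho_r)$. The sets in this union are nested, so it is closed under finite maxima and minima. By the lattice form of the Stone--Weierstrass theorem, it suffices to approximate $f$ at two given points $x,y$. Let $\eta>0$. By Lemma \ref{lm:chains}(c), $\abs{f(x)-f(y)}<\rho_r(x,y)+\eta$ for some $r$. By Lemma \ref{lm:chains}(b) and Theorem \ref{tm:matouskova}, there is $h\in\mathcal L(\rho_r)$ with $h(x)=f(x)$ and $\abs{h(y)-f(y)}<\eta$. This proves the claim.

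Each $\rho_r$ is bi-Lipschitz equivalent to $\rho$, so it again satisfies the hypotheses of Lemma \ref{lm:chains}, and the claim can be iterated. Starting from $\rho^0=\rho$ and $f_0=f$, we obtain numbers $r_k>0$, metrics $\rho^{k+1}=(\rho^k)_{r_k}$ and functions $f_{k+1}\in\mathcal L(\rho^{k+1})$ with $\norm{f_{k+1}-f_k}_\infty\leq2^{-k-1}\varepsilon$. Let $g$ be their uniform limit. The metrics $\rho^k$ decrease, so $g\in\mathcal L(\rho^k)$ for every $k$. If $\rho(x,y)\leq\min\set{r_0,\ldots,r_{k-1}}$, then Lemma \ref{lm:chains}(a) gives $\abs{g(x)-g(y)}\leq\rho^k(x,y)=2^{-k}\rho(x,y)$.
\end{proof}

We can now build the predual. The second half of the proof follows Kalton's version \cite[Theorem 6.2]{Kalton} of de Leeuw's argument.

\begin{theorem}\label{tm:general}
Let $M$ be purely $1$-unrectifiable, and let $\tau$ be an admissible fragmented topology on $M$. Let $X$ be the closure in $\Lip_0(M)$ of the space of functions $f-f(0)$, where $f$ is Lipschitz, $\tau$-continuous, uniformly locally flat, and zero outside some ball. Then $X$ is a predual of $\lipfree{M}$, and its weak$^*$ topology induces $\tau$ on every closed ball of $M$.
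\end{theorem}

\begin{proof}
Let $f\in B_{\Lip_0(M)}$, let $F\subset M$ be a finite set containing $0$, and let $\varepsilon>0$. Fix $R>\diam F$. Let $K=M\cup\set{\infty}$ be the one-point compactification of $(M,\tau)$, with $\infty$ isolated if $\tau$ is compact. Give $K$ the metric
$$
\rho(x,y)=\min\set{d(x,y),R},\qquad\rho(x,\infty)=R\qquad(x,y\in M).
$$
This metric is lower semicontinuous. Only pairs $(x,\infty)$ with $x\in M$ need checking. If $U$ is a bounded neighbourhood of $x$ and $B$ is a large enough closed ball, then $\rho=R$ on the neighbourhood $U\times(K\setminus B)$. Also, $(K,\rho)$ is purely $1$-unrectifiable, because $\rho=d$ on subsets of $M$ of $\rho$-diameter less than $R$.

The function equal to $f$ on $F$ and to $0$ at $\infty$ is $1$-Lipschitz for $\rho$. Theorem \ref{tm:matouskova} and Proposition \ref{pr:flat} give a uniformly locally flat $g\in\mathcal L(\rho)$ within $\varepsilon$ of it on $F\cup\set{\infty}$. The function $h=\sign(g)(\abs{g}-2\varepsilon)^+$ is also a uniformly locally flat element of $\mathcal L(\rho)$, and it vanishes near $\infty$. So the restriction of $h-h(0)$ to $M$ belongs to $B_X$, and it is within $6\varepsilon$ of $f$ on $F$. Thus $B_X$ is pointwise dense in $B_{\Lip_0(M)}$, and the restriction map $\lipfree{M}\to X^*$ is isometric.

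To see that this map is onto, consider
$$
\Omega=\set{(x,y,t)\in M\times M\times(0,\infty):d(x,y)\leq t},\qquad m(x,y,t)=\frac{\delta(x)-\delta(y)}{t}.
$$
With the topology $\tau$ on both copies of $M$, the set $\Omega$ is closed in the product, hence locally compact. Put $Jf(\omega)=\duality{m(\omega),f}$, so that $\norm{Jf}_\infty=\norm{f}_L$. Let $f$ be as in the definition of $X$, and let $\eta>0$. Then $Jf$ is continuous. On the set where $\abs{Jf}\geq\eta$, the number $t$ is bounded away from $0$ by flatness, and $t\leq2\norm{f}_\infty/\eta$. Moreover $f(x)\neq0$ or $f(y)\neq0$ there, so $x$ and $y$ lie in a fixed ball. That set is therefore compact, and $J$ embeds $X$ isometrically in $C_0(\Omega)$.

It follows that every $\phi\in X^*$ has the form $\phi(f)=\int_\Omega Jf\,d\nu$ for a finite signed Radon measure $\nu$. Apply Lemma \ref{lm:fragmented}(b) to the sum of the first two marginals of $\abs{\nu}$. We get a $d$-separable $\tau$-Borel set $A$ such that $x,y\in A$ for $\abs{\nu}$-almost every $(x,y,t)$. Every relatively $d$-open subset of $A$ is a countable union of traces of closed balls, so every Lipschitz function is $\tau$-Borel on $A$. Hence the bounded map $m$ is essentially separably valued and weakly measurable, and by Pettis' theorem it is Bochner integrable. The element $\int_\Omega m\,d\nu$ of $\lipfree{M}$ restricts to $\phi$.

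Finally, the elements of $X$ are $\tau$-continuous on each closed ball. So $\delta$ is $\tau$-to-weak$^*$ continuous there, and it is a homeomorphism onto its image by compactness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:natural}]
If (i) holds, then $\delta(M)$ is weak$^*$-compact. Being a separable dual, $\lipfree{M}$ has the Radon--Nikod\'ym property, so $M$ is purely $1$-unrectifiable and (ii) holds. If (ii) holds, take $\tau$ to be the weak$^*$ topology to get (iii). If (iii) holds, then $\tau$ is fragmented by Lemma \ref{lm:fragmented}(a), and Theorem \ref{tm:general} gives (i). The last assertion follows too, because for bounded $M$ the $\tau$-continuous uniformly locally flat functions form a closed subspace of $\Lip_0(M)$.
\end{proof}

\begin{corollary}
Let $M$ be a norm-separable weak$^*$-compact subset of a dual Banach space. Then the following are equivalent:
\begin{enumerate}[label={\upshape(\roman*)}]
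\item $\lipfree{M}$ is a dual space,
\item $\lipfree{M}$ embeds isomorphically in a separable dual space,
\item $\lipfree{M}$ has the Radon--Nikod\'ym property,
\item $\lipfree{M}$ has the Schur property,
\item $M$ is purely $1$-unrectifiable.
\end{enumerate}
Moreover, $\lipfree{M}$ is a dual space for every purely $1$-unrectifiable weakly compact subset $M$ of a Banach space, separable or not.
\end{corollary}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are classical, the last three conditions are equivalent by \cite{AGPP}, and (v)$\Rightarrow$(i) is Theorem \ref{tm:natural}. Weakly compact sets are fragmented by the norm \cite{Namioka}, so the final statement follows from Theorem \ref{tm:general}.
\end{proof}

\begin{remark}
For proper $M$, the metric topology is admissible and fragmented, and Theorem \ref{tm:general} yields the duality proved in \cite{AGPP}. The requirement of bounded neighbourhoods cannot be dropped from that theorem. Let $M$ be the set of integer-valued elements of $\ell_1=c_0^*$, whose closed balls are weak$^*$-compact. The elements $\mu_x=\delta(x+e_1)-\delta(x)$, $x\in M$, have norm $1$ and mutual distances at least $1$. A predual of $\lipfree{M}$ inducing the weak$^*$ topology of $\ell_1$ on balls would make $\mu_{x+e_n}$ converge to $\mu_x$ for every $x$. This contradicts Lemma \ref{lm:no_tree}.
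\end{remark}

\section{The complexity of duality}

We now allow arbitrary preduals. For a countable graph $G$, let $M_G$ be its vertex set with the metric in which distinct vertices are at distance $1$ if they are adjacent and at distance $2$ otherwise. If $G$ is infinite, then $\lipfree{M_G}$ is isomorphic to $\ell_1$. The choice of base point does not affect any of the properties considered below. The graphs on $\NN$ form a closed subset of $\set{0,1}^{\NN\times\NN}$.

\begin{theorem}\label{tm:complete}
The set of graphs $G$ on $\NN$ such that $\lipfree{M_G}$ is a dual space is $\Sig$-complete. So is the set of those for which $\lipfree{M_G}$ has a natural predual.
\end{theorem}

Write $2=\set{0,1}$. A \emph{tree} will be a nonempty set $T$ of pairs $(\sigma,s)\in\bigcup_n(2^n\times\NN^n)$ that is closed under taking initial segments. For $\alpha\in2^\NN$, an \emph{$\alpha$-branch} of $T$ is a sequence $\gamma\in\NN^\NN$ such that $(\alpha\res n,\gamma\res n)\in T$ for all $n$. Theorem \ref{tm:complete} will be deduced from the following statement.

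\begin{theorem}\label{tm:reduction}
There is a continuous map $T\mapsto G_T$ from trees to graphs on $\NN$ such that, writing $M_T=M_{G_T}$:
\begin{enumerate}[label={\upshape(\alph*)}]
\item if $T$ has no $\alpha$-branch for some $\alpha\in2^\NN$, then $\lipfree{M_T}$ has a natural predual,
\item if $T$ has an $\alpha$-branch for every $\alpha\in2^\NN$, then $\lipfree{M_T}$ is not a dual space,
\item $\lipfree{M_T}$ is $1$-complemented in its bidual for every $T$.
\end{enumerate}
\end{theorem}

\subsection{Weak$^*$ limits in graphs}

Let $M=M_G$. Every $\mu\in\lipfree{M}$ can be written uniquely as $\mu=\sum_{x\in M}\mu(x)\delta(x)$ with
$$
\sum_x\abs{\mu(x)}<\infty\qquad\text{and}\qquad\sum_x\mu(x)=1,
$$
where the second condition fixes the coefficient of the base point. We thus view $\mu$ as a signed measure of total mass $1$, and $\delta(x)$ as the Dirac measure at $x$. For every $1$-Lipschitz $f\colon M\to\RR$ we have
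\begin{equation}\label{eq:test}
\sum_xf(x)(\mu(x)-\nu(x))\leq\norm{\mu-\nu}.
\end{equation}
Taking $f=\frac12\sign(\mu-\nu)$ gives
\begin{equation}\label{eq:l1}
\tfrac12\sum_x\abs{\mu(x)-\nu(x)}\leq\norm{\mu-\nu}.
\end{equation}
A function with values in $\set{-1,0,1}$ is $1$-Lipschitz as soon as no edge joins a vertex with value $1$ to a vertex with value $-1$.

Upper bounds on distances pass to weak$^*$ limits, whatever the predual. The next two lemmas turn such bounds into exact information.

\begin{lemma}\label{lm:markers}
Let $a_1,a_2,a_3$ be distinct pairwise non-adjacent vertices. If $\mu\in\lipfree{M}$ and $\norm{\mu-\delta(a_j)}\leq1$ for $j=1,2,3$, then $\mu$ is a probability measure on the set of their common neighbours.
\end{lemma}

\begin{proof}
Let $A=\set{a_1,a_2,a_3}$. Apply \eqref{eq:test} to $\mu$, $\delta(a_j)$ and the function equal to $-1$ at $a_j$, to $1$ on the rest of $A$, and to $0$ elsewhere. This gives $\mu(A)-2\mu(a_j)\leq0$. Summing over $j$, we get $\mu(A)\leq0$, so $\mu(a_j)\leq0$ for some $j$. For this $j$, inequality \eqref{eq:l1} yields $\frac12(1+\sum_x\abs{\mu(x)})\leq1$. As $\mu$ has total mass $1$, it is a probability measure, and then $\mu(A)=0$. Now \eqref{eq:test} shows that $\sum_xd(x,a_j)\mu(x)\leq1$ for each $j$. Hence $d(x,a_j)=1$ whenever $\mu(x)>0$.
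\end{proof}

\begin{lemma}\label{lm:push}
Let $P,Q$ be disjoint sets of vertices such that each $x\in P$ has exactly one neighbour $h(x)$ in $Q$. Let $\mu$ and $\nu$ be probability measures on $P$ and $Q$ respectively, with $\norm{\mu-\nu}\leq1$. Then $\nu$ is the image of $\mu$ under $h$.
\end{lemma}

\begin{proof}
Given $y\in Q$, apply \eqref{eq:test} to the function equal to $1$ on $h^{-1}(y)$, to $-1$ on $Q\setminus\set{y}$, and to $0$ elsewhere. This gives $\mu(h^{-1}(y))\leq\nu(y)$. Both sides sum to $1$ over $y$, so equality holds throughout.
\end{proof}

\subsection{The graph associated with a tree}

Fix a tree $T$. Let $A_n$ be the countable set of all maps $t\colon2^n\to\NN^n$ such that $(\sigma,t(\sigma))\in T$ for every $\sigma\in2^n$. The set $A_0$ has one element. For $b\in2$ define $p^b\colon A_{n+1}\to A_n$ by
$$
(p^bt)(\sigma)=t(\sigma\cat b)\res n .
$$
An element of $A_n$ stores a node of $T$ for all $\sigma$ at once. This is what will allow us to handle random choices of $\alpha$.

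Let $I=\NN\cup\set{\infty_0,\infty_1}$, and put
$$
V=\bigcup_{n}(A_n\times\NN^n),\qquad H=\bigcup_{n}(A_{n+1}\times\NN^n).
$$
We call the only element of $A_0\times\NN^0$ the \emph{root}. For $e=(t,u)\in A_{n+1}\times\NN^n$, set $n(e)=n$ and define elements $v_{e,i}$ of $V$, for $i\in I$, by
$$
v_{e,m}=(t,u\cat m)\quad(m\in\NN),\qquad v_{e,\infty_b}=(p^bt,u)\quad(b\in2).
$$
Every element of $V$ other than the root equals $v_{e,m}$ for a unique $(e,m)\in H\times\NN$.

Introduce new vertices $w_{n,i}$ and $z_{e,i}$ for $n\in\NN$, $e\in H$ and $i\in I$. Let $W$ and $Z$ be the sets they form, and let $S=V\cup W\cup Z$. Put
$$
Z_e=\set{z_{e,i}:i\in I},\qquad W_n=\set{w_{n,i}:i\in I},\qquad W_{n,k}=W_n\setminus\set{w_{n,m}:m<k}.
$$
Let $\mathcal P$ be the family consisting of $V$, all the sets $Z_e$ and all the sets $W_{n,k}$ with $n,k\in\NN$. The vertices of $G_T$ are the elements of $S$, three \emph{markers} $a_{P,1},a_{P,2},a_{P,3}$ for each $P\in\mathcal P$, and a base point $o$. The edges are as follows:
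\begin{itemize}
\item $z_{e,i}$ is joined to $v_{e,i}$ and to $w_{n(e),i}$,
\item $a_{P,j}$ is joined to every element of $P$,
\item $o$ is joined to every element of $S$.
\end{itemize}

Label the markers by the symbols $V$, $e$ and $(n,k)$. Then $G_T$ is an infinite induced subgraph of the countable graph associated with the full tree. Whether a given vertex belongs to $G_T$ depends on finitely many nodes of $T$. Listing the vertices in a fixed order therefore turns $T\mapsto G_T$ into a continuous map into the graphs on $\NN$.

The graph is designed so that, for each $n$, the sequence $(w_{n,m})_m$ has to choose between the limits $w_{n,\infty_0}$ and $w_{n,\infty_1}$. The vertices in $Z$ pass this choice on to $V$.

\begin{proof}[Proof of Theorem \ref{tm:reduction}\textup{(a)}]
Suppose that $T$ has no $\alpha$-branch. Declare the parent of $v_{e,m}$ to be $v_{e,\infty_b}$, where $b=\alpha(n(e))$. An infinite path in $V$ leading away from the root would give elements $t_n\in A_n$ with $t_n=p^{\alpha(n)}t_{n+1}$. The sequences $t_n(\alpha\res n)$ would then extend one another and form an $\alpha$-branch. So there is no such path.

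Identify each $v\in V$ with the set consisting of $v$ and its ancestors, viewed as a point of $\set{0,1}^V$. Any limit of such sets is a chain that contains the root and is closed under taking parents. It is therefore finite, and again of the same form. This makes $V$ a compact metrisable space in which every sequence of distinct children of a vertex converges to that vertex.

For $b\in2$, let $I_b$ be $I$ with the compact topology in which $m\to\infty_b$ and all points other than $\infty_b$ are isolated. Give $W_n$ the topology of $I_{\alpha(n)}$, and $Z_e$ that of $I_{\alpha(n(e))}$. Form the topological sum of $V$, the spaces $W_n$ and $Z_e$, and the individual markers. Let $\tau$ be the topology of its one-point compactification, with $o$ as the point at infinity. This is a compact metrisable topology on $M_T$, in which $S$ is open and every $P\in\mathcal P$ is compact. The maps $z_{e,i}\mapsto v_{e,i}$ and $z_{e,i}\mapsto w_{n(e),i}$ are continuous on $Z$, which is clopen in $S$. Hence adjacency is a closed relation on $S$.

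To prove that $d$ is lower semicontinuous, we need to show that $\set{d\leq1}$ is closed. Let adjacent pairs $(x_k,y_k)$ converge to $(x,y)$ with $x\neq y$. If $x$ is a marker $a_{P,j}$, then $x_k=x$ and $y_k\in P$ for large $k$, so $y\in P$. The case where $y$ is a marker is symmetric. Otherwise, either both points are in $S$, or one is $o$ and the other is in $S$. In every case $x$ and $y$ are adjacent. Since $M_T$ is countable, it is purely $1$-unrectifiable, and Theorem \ref{tm:natural} applies.
\end{proof}

\subsection{Ruling out all preduals}

A general predual need not select a single $\alpha$. We will see that it selects a product measure on $2^\NN$, and that this is enough.

\begin{proof}[Proof of Theorem \ref{tm:reduction}\textup{(b)}]
Suppose that $T$ has an $\alpha$-branch for every $\alpha$ and that $\lipfree{M_T}$ has a predual. Write $\lim_m$ for the weak$^*$ limit along $\UU$, which exists for every bounded sequence.

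The common neighbours of the three markers of $P\in\mathcal P$ are exactly the elements of $P$. By weak$^*$ lower semicontinuity of the norm and Lemma \ref{lm:markers}, if $x_m\in P$ for all large $m$, then $\lim_m\delta(x_m)$ is a probability measure on $P$. Applying this to $W_{n,k}$ for every $k$, we get
$$
\lim_m\delta(w_{n,m})=\sum_{b\in2}q_n(b)\,\delta(w_{n,\infty_b})
$$
for some probability measure $q_n$ on $2$.

Let $e\in H$ and $n=n(e)$. The limits $\zeta=\lim_m\delta(z_{e,m})$ and $\xi=\lim_m\delta(v_{e,m})$ are probability measures on $Z_e$ and $V$ respectively. As $z_{e,m}$ is adjacent to $w_{n,m}$ and to $v_{e,m}$, the element $\zeta$ is within distance $1$ of both $\lim_m\delta(w_{n,m})$ and $\xi$. Lemma \ref{lm:push} for the pair $Z_e,W_n$ shows that $\zeta=\sum_bq_n(b)\delta(z_{e,\infty_b})$. The same lemma for the pair $Z_e,V$ then determines $\xi$. We conclude that
\begin{equation}\label{eq:limits}
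\lim_m\delta(t,u\cat m)=\sum_{b\in2}q_n(b)\,\delta(p^bt,u)\qquad(t\in A_{n+1},\ u\in\NN^n).
\end{equation}

The set of pairs $(\alpha,\gamma)$ such that $\gamma$ is an $\alpha$-branch is closed in $2^\NN\times\NN^\NN$. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kechris}, there is a map $\Gamma\colon2^\NN\to\NN^\NN$, measurable for the $\sigma$-algebra generated by the analytic sets, such that $\Gamma(\alpha)$ is an $\alpha$-branch for every $\alpha$. Define $t_n(\alpha)\in A_n$ by
$$
t_n(\alpha)(\sigma)=\Gamma\big(\sigma\cat(\alpha(n),\alpha(n+1),\ldots)\big)\res n\qquad(\sigma\in2^n).
$$
Then $t_n(\alpha)$ is a universally measurable function of the tail $(\alpha(k))_{k\geq n}$, and
$$
t_n(\alpha)=p^{\alpha(n)}t_{n+1}(\alpha).
$$
Give $2^\NN$ the product measure $\bigotimes_nq_n$, and let $\lambda_n$ be the distribution of $t_n(\alpha)$. Since $t_{n+1}(\alpha)$ is independent of $\alpha(n)$, we have
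\begin{equation}\label{eq:laws}
\lambda_n(t')=\sum_{b\in2}q_n(b)\,\lambda_{n+1}\big(\set{t:p^bt=t'}\big)\qquad(t'\in A_n).
\end{equation}

For $u\in\NN^n$ put $\mu_u=\sum_{t\in A_n}\lambda_n(t)\,\delta(t,u)$. The series defining $\mu_{u\cat m}$ converges in norm uniformly in $m$. So \eqref{eq:limits} and \eqref{eq:laws} give
$$
\lim_m\mu_{u\cat m}=\sum_{t\in A_{n+1}}\lambda_{n+1}(t)\sum_{b\in2}q_n(b)\,\delta(p^bt,u)=\mu_u .
$$
The $\mu_u$ are probability measures with pairwise disjoint supports. They form a bounded set, and their mutual distances are at least $1$ by \eqref{eq:l1}. We have just shown that each of them lies in the weak$^*$ closure of the others. This contradicts Lemma \ref{lm:no_tree}.
\end{proof}

\subsection{Projections from the bidual}

The preceding argument did not rely on any sequence lacking a suitable limit. We now check that limits can always be assigned in a way that respects distances.

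\begin{proof}[Proof of Theorem \ref{tm:reduction}\textup{(c)}]
Write $M=M_T$, and regard the Stone--\v{C}ech compactification $\beta M$ as the set of ultrafilters on $M$. Let $C_e=\set{v_{e,m}:m\in\NN}$. Define $\theta\colon\beta M\to M$ to be the identity on $M$, and for a free ultrafilter $\mathcal V$ put
$$
\theta(\mathcal V)=\begin{cases}
z_{e,\infty_0}&\text{if }Z_e\in\mathcal V,\\
w_{n,\infty_0}&\text{if }W_n\in\mathcal V,\\
v_{e,\infty_0}&\text{if }C_e\in\mathcal V,\\
\text{the root}&\text{if }V\in\mathcal V\text{ and no }C_e\text{ is in }\mathcal V,\\
o&\text{otherwise.}
\end{cases}
$$
This map is Borel. It sends ultrafilters containing $S$ into $S\cup\set{o}$, and those containing $P\in\mathcal P$ into $P$.

Let $\widetilde M$ be the set of pairs of distinct points of $M$. Extend the coordinate maps and the metric continuously to $\pi_1,\pi_2\colon\beta\widetilde M\to\beta M$ and $d\colon\beta\widetilde M\to\set{1,2}$. We claim that
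\begin{equation}\label{eq:theta}
d(\theta\pi_1\omega,\theta\pi_2\omega)\leq d(\omega)\qquad(\omega\in\beta\widetilde M).
\end{equation}
We may assume that $d(\omega)=1$. Then $\omega$ is an ultrafilter on edges, and by symmetry we may assume that $\pi_2\omega$ contains $S$ and that $\pi_1\omega$ contains $\set{o}$, the set of markers, or $Z$. If $\theta\pi_1\omega=o$, the claim holds because $\theta\pi_2\omega\in S\cup\set{o}$. Three cases remain.
\begin{itemize}
\item If $\pi_1\omega$ is a marker $a_{P,j}$, then $P\in\pi_2\omega$, so $\theta\pi_2\omega\in P$.
\item If $\pi_1\omega$ is a point of $Z$, then $\omega$ is a single edge, since that point has only two neighbours in $S$.
\item If $\pi_1\omega$ is free and contains $Z_e$, then $\pi_2\omega$ is free and contains $C_e$ or $W_{n(e)}$. So $\theta\pi_2\omega$ is adjacent to $z_{e,\infty_0}$.
\end{itemize}
This proves \eqref{eq:theta}.

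The Lipschitz functions on $M$ are the bounded ones. We may therefore identify $\phi\in\Lip_0(M)^*$ with a Radon measure on $\beta M$ of total mass $0$, and define $\Pi\phi=\int\delta\circ\theta\,d\phi\in\lipfree{M}$. The operator $\Pi$ is linear and fixes each $\delta(x)$. The de Leeuw map $f\mapsto(f\circ\pi_1-f\circ\pi_2)/d$ embeds $\Lip_0(M)$ isometrically in $C(\beta\widetilde M)$. So there is a Radon measure $\nu$ on $\beta\widetilde M$ with $\norm{\nu}=\norm{\phi}$ such that $\phi$ is the difference of the images of $\nu/d$ under $\pi_1$ and $\pi_2$. Hence
$$
\Pi\phi=\int\frac{\delta(\theta\pi_1\omega)-\delta(\theta\pi_2\omega)}{d(\omega)}\,d\nu(\omega),
$$
and \eqref{eq:theta} gives $\norm{\Pi\phi}\leq\norm{\phi}$.
\end{proof}

\subsection{Completeness and its consequences}

For the upper bound we use the theorem of Petun\={\i}n and Pl\={\i}\v{c}ko \cite{PP}: if $E$ is a separable Banach space, then any closed subspace of $E^*$ that separates the points of $E$ and consists of norm-attaining functionals is an isometric predual of $E$.

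\begin{proof}[Proof of Theorem \ref{tm:complete}]
Let $A\subset\NN^\NN$ be $\Sig$. There is an analytic set $B\subset\NN^\NN\times2^\NN$ such that $x\in A$ if and only if $(x,\alpha)\notin B$ for some $\alpha$. Represent $B$ as the projection of the set of infinite branches of a nonempty tree on $\NN\times2\times\NN$, and let $T_x$ be the section of that tree at $x$. Then $x\mapsto T_x$ is continuous, and $(x,\alpha)\in B$ exactly when $T_x$ has an $\alpha$-branch. By Theorem \ref{tm:reduction}, the map $x\mapsto G_{T_x}$ reduces $A$ to each of the two sets in the statement.

It remains to see that both sets are $\Sig$. We claim that $\lipfree{M_G}$ is a dual if and only if there is a sequence $(f_k)$ in $\Lip_0(M_G)$ such that:
\begin{itemize}
\item for every nonzero $\mu\in\lipfree{M_G}$ there is $k$ with $\duality{\mu,f_k}\neq0$,
\item for every $f$ in the closed span of $(f_k)$ there are $x\neq y$ with $f(x)-f(y)=\norm{f}_Ld(x,y)$.
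\end{itemize}
These conditions are sufficient by \cite{PP}. Conversely, a predual $X$ is separable, and we take $(f_k)$ dense in it. Each $f\in X$ attains its norm on a weak$^*$-compact face of the unit ball, hence at an extreme point. By \cite{APS}, that point has the form $(\delta(x)-\delta(y))/d(x,y)$. This proves the claim. If we code $f_k$ and $f$ by bounded sequences and $\mu$ by a summable one, then both conditions are coanalytic in $(G,(f_k))$. So the first set is $\Sig$.

Countable compact Hausdorff spaces are metrisable. By Theorem \ref{tm:natural}, then, $\lipfree{M_G}$ has a natural predual if and only if there is a metric on $\NN$ for which $\set{d\leq1}$ is closed and every sequence has a cluster point. The first requirement is Borel and the second is coanalytic, so the second set is $\Sig$ as well.
\end{proof}

\begin{corollary}
No property of metric spaces that defines a $\Pii$ set of graphs characterises the spaces $M$ for which $\lipfree{M}$ is a dual. This remains true if we consider only countable $M$ with nonzero distances in $\set{1,2}$ for which $\lipfree{M}$ is $1$-complemented in its bidual.
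\end{corollary}

\begin{proof}
Such a property would make every $\Sig$ set $\Pii$, by the reduction above. That reduction only uses spaces of the stated kind, by Theorem \ref{tm:reduction}(c).
\end{proof}

The corollary covers every condition of the form ``for each sequence there is a sequence such that a Borel relation holds'', and every countable Boolean combination of analytic conditions. Pure $1$-unrectifiability, intersection properties of sequences of balls, and the omission of an analytic family of subspaces are all of this kind. So the criteria known for proper and for ultrametric spaces have no common extension of the same type, and condition (iii) in Theorem \ref{tm:natural} has the least possible projective complexity. Finally, applying Theorem \ref{tm:reduction} to the full tree gives an explicit graph whose free space is $1$-complemented in its bidual and has no predual. Thus the equivalence of these two properties in \cite{ALO} fails outside the ultrametric setting, even for bounded uniformly discrete spaces.

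\end{document}
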